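\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathrm d}
\newcommand{\bx}{\mathbin{\square}}

\begin{document}
\title{Distinguished varieties in bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A distinguished variety in a bounded domain is a complex subvariety that reaches the boundary only through the Shilov boundary. In the tetrablock and the polydisc all such varieties are curves. We determine their largest dimension in every irreducible bounded symmetric domain, with no assumption of boundary regularity. In rank at least two it is $\max(1,b)$, where $b$ is the characteristic multiplicity that vanishes for tube domains. For the ball of $p\times q$ matrices with $2\le p<q$ this equals $q-p$. For algebraic varieties the answer is different: it is $\lfloor q/p\rfloor$ in the matrix ball, $2$ in the $16$-dimensional exceptional domain and $1$ in all other cases. When $q=pd$ and $d\geq2$, every irreducible algebraic distinguished variety of dimension $d$ is a totally geodesic ball. We also show that in tube domains and in the tetrablock every distinguished variety is algebraic and is the joint spectrum of commuting linear matrix pencils.
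\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent The matrix ball is the domain
\[
I_{p,q}=\{z\in\C^{p\times q}\,:\, I-zz^*>0\},\qquad p\le q,
\]
and its Shilov boundary is $\{z: zz^*=I\}$. The remaining irreducible bounded symmetric domains are the balls $II_n$ and $III_n$ of skew-symmetric and symmetric $n\times n$ matrices, the Lie balls, and two exceptional domains $D_{16}$ and $D_{27}$. Each has a rank $r$ and a characteristic multiplicity $b$. The domain is of \emph{tube type} when $b=0$. The others are $I_{p,q}$ with $b=q-p>0$, $II_{2r+1}$ with $b=2$, and $D_{16}$ with $b=4$. The tetrablock $\mathbb E$ of \cite{awy} is the image of $III_2$ under the proper map $z\mapsto(z_{11},z_{22},\det z)$.

\begin{defn}
Let $G$ be a bounded domain with Shilov boundary $bG$. A \emph{distinguished variety} in $G$ is a non-empty closed analytic subset $V\subseteq G$ without isolated points such that $\overline V\cap\partial G\subseteq bG$. It is \emph{algebraic} if each of its irreducible components lies in an algebraic variety of the same dimension.
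\end{defn}

Distinguished varieties in the bidisc go back to Rudin \cite{rudin}. Agler and M$^{\rm c}$Carthy \cite{am} gave them determinantal representations and used them to sharpen And\^o's inequality. Pal \cite{pal} discovered that every algebraic distinguished variety in the three-dimensional domain $\mathbb E$ is a curve. The same has since been proved for the symmetrized polydisc, the polydisc and related quotients \cite{pal2,pal3,gmpp}. In the Euclidean ball, on the other hand, every subvariety without isolated points is distinguished.

Our aim is to find what governs the dimension. The principal result, Theorem \ref{main}, gives the largest dimension in every irreducible bounded symmetric domain:
\[
\begin{array}{l|c|c}
\text{domain}&\text{algebraic varieties}&\text{all varieties}\\ \hline
\text{Euclidean ball }I_{1,q}&q&q\\
\text{tube type}&1&1\\
I_{p,q},\ 2\le p<q&\lfloor q/p\rfloor&q-p\\
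II_{2r+1},\ r\ge2&1&2\\
D_{16}&2&4
\end{array}
\]
The two columns can be arbitrarily far apart. In $I_{p,2p-1}$ every algebraic distinguished variety is a curve, as in the tetrablock, and yet there is a distinguished variety of dimension $p-1$.

The algebraic column is established in Section 3, where the maximum turns out to be attained by a linear subspace. The closest earlier work concerns smooth CR maps between Shilov boundaries \cite{kz,gao1,gao2,gao3,gap}. In particular, Gao's theorem \cite{gao2} gives $p(d-1)\le q-p$ when the boundary of a $d$-dimensional variety in $I_{p,q}$ is locally a smooth CR image of a sphere. Our Proposition \ref{levi} uses the Hopf lemma and the Levi form, as does \cite{gao3}. In Section 4 we prove that in the extremal case $q=pd$, $d\ge2$, the boundary is forced to be a sphere, and the variety is a totally geodesic ball.

The last column is the main novelty, and no Levi form is available there. In Section 5 we prove the bound $b+1$ and show that a variety attaining it is automatically algebraic. Section 3 then excludes this dimension except in balls and tube domains. The algebraicity proof combines linear fractional maps, like those attached to the tetrablock in \cite{awy}, with the Bergman kernel method of Bell and Bedford \cite{bell,bb}.

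In Section 6 we construct a variety of dimension $b$, continuously parametrized up to the boundary. The idea of adding rapidly oscillating orthogonal corrections is Nash's. It was used for proper maps into balls by L\o w, Forstneri\v c and Dor \cite{low,for,dor}. We obtain the optimal number of oscillating functions from theta functions, as in the construction of Latt\`es maps.

In Section 7 we return to the tetrablock, the polydisc and the tube domains. There we obtain the determinantal representation without assuming algebraicity. Section 2 collects the standard facts that we use.

\medskip
\noindent\textbf{Note.} This paper concerns the geometric part of \cite{pal} and does not address its dilation problems. We also do not determine the boundary regularity at which one column of the table gives way to the other.

\section{Jordan triples and preliminary results}

\noindent In Sections 2--6, $D$ is an irreducible bounded symmetric domain and $S$ is its Shilov boundary. We realize $D$ as the open unit ball, for the spectral norm $\|\cdot\|$, of a Hermitian Jordan triple $Z$. For matrices the product is $\{x,y,z\}=\frac12(xy^*z+zy^*x)$. Put
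\[
x\bx y=\{x,y,\cdot\},\qquad Q(x)=\{x,\cdot,x\},\qquad B(x,y)=I-2x\bx y+Q(x)Q(y).
\]
We write $|\cdot|$ for the invariant Hilbert norm in which minimal tripotents have length one. Then $(x\bx y)^*=y\bx x$. The following facts are found in \cite{loos,kaup,kw}.

\begin{enumerate}
\item[(J1)] A tripotent $c$ gives an orthogonal decomposition $Z=Z_2(c)\oplus Z_1(c)\oplus Z_0(c)$ into eigenspaces of $2c\bx c$, with $\{Z_i,Z_j,Z_k\}\subseteq Z_{i-j+k}$. The projections $P_j(c)$ are contractive for $\|\cdot\|$. With the product $\{x,c,y\}$, the space $Z_2(c)$ is the complexification of a Euclidean Jordan algebra $A(c)$ with unit $c$. The formula $R(x)=2x\bx c|_{Z_1(c)}$ defines a unital $*$-representation of it. In particular $R(x)$ has spectral radius at most $\|x\|$.

\item[(J2)] Each $z$ equals $\sum_{j=1}^r\lambda_je_j$, with orthogonal minimal tripotents $e_j$ and $\lambda_j\geq0$. Here $\|z\|=\max\lambda_j$ and $|z|^2=\sum\lambda_j^2$, and the rank of $z$ is the number of non-zero $\lambda_j$. The sums $e=\sum e_j$ form $S$. This is a compact manifold, homogeneous under the linear automorphisms of $D$. We have $Z_0(e)=0$ and $T_eS=iA(e)\oplus Z_1(e)$. The space $Z_1(e)$ is an orthogonal sum of $r$ spaces of dimension $b$, and $B(z,z)$ acts on the $j$-th as $1-\lambda_j^2$.

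If $c$ is a tripotent of rank $r-1$, then $\dim Z_0(c)=b+1$. For $w\in Z_0(c)$ we have $\|\lambda c+w\|=\max(|\lambda|,|w|)$, and $c+w\in S$ when $|w|=1$.

\item[(J3)] For $z\in D$, the map $g_z(x)=z+B(z,z)^{1/2}(I+x\bx z)^{-1}x$ is an automorphism of $D$. Automorphisms are birational, are holomorphic near $\overline D$, and preserve $S$.

\item[(J4)] The elements of rank less than $r$ form an algebraic cone $\Sigma$, which is invariant under every invertible $B(x,y)$. It contains $Z_2(c)$ if $c$ has rank $r-1$. It contains no invertible element of $Z_2(e)$ if $e\in S$.

\item[(J5)] Let $e\in S$ and let $\Omega$ be the open self-dual cone of $A(e)$. Then $\{u,u,e\}\in\overline\Omega\setminus\{0\}$ for $0\ne u\in Z_1(e)$. On $Z_2(e)\oplus Z_1(e)$ put
\[
H(w,u)=\operatorname{Re}w-\{u,u,e\}.
\]
The Cayley transform maps $D$ onto $\{H\in\Omega\}$. It is biholomorphic near $-e$, sends $-e$ to $0$, and sends nearby points of $S$ into $\{H=0\}$. For each $y\in\Omega$ there are invertible linear maps $g$ of $Z_2(e)$ and $\tilde g$ of $Z_1(e)$ with $gy=e$ and $g\{u,u,e\}=\{\tilde gu,\tilde gu,e\}$.
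\end{enumerate}

We use the basic theory of analytic sets \cite{chirka} freely. In particular, compact analytic subsets of $\C^n$ are finite, proper holomorphic images of analytic sets are analytic, and a proper map with finite fibres from a pure $d$-dimensional set to a domain in $\C^d$ is a finite branched covering. The irreducible components of a distinguished variety are distinguished, so in bounding dimensions we may assume irreducibility.

\section{Dimension of an algebraic distinguished variety}

\noindent Fix $e\in S$. Call a complex subspace $U\subseteq Z_1(e)$ \emph{scalar} if $\{u,u,e\}\in\R e$ for all $u\in U$. By polarization, $\{U,U,e\}\subseteq\C e$. Define
\[
\kappa(D)=1+\max\{\dim U: U\text{ is scalar}\}.
\]
By (J2) this does not depend on $e$.

\begin{lem}\label{kappa}
We have $\kappa(I_{p,q})=\lfloor q/p\rfloor$ and $\kappa(D_{16})=2$. For tube domains, and for $II_{2r+1}$ with $r\geq2$, we have $\kappa=1$.
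\end{lem}

\begin{proof}
For a tube domain $Z_1(e)=0$.

In $I_{p,q}$ take $e=(I,0)$. Then $Z_1(e)=\C^{p\times(q-p)}$ and $\{u,v,e\}=\frac12uv^*e$. A scalar subspace of dimension $k$ has a basis with $u_iu_j^*=\delta_{ij}I$. Such matrices amount to $pk$ orthonormal rows in $\C^{q-p}$, and these exist exactly when $pk\le q-p$.

In $II_{2r+1}$ let $e$ have a skew-symmetric unitary $J$ as its upper left $2r\times2r$ block. An element $u\in Z_1(e)$ is given by its last column $\xi\in\C^{2r}$, and $\{u,u,e\}=\frac12(\xi\xi^*J+J\bar\xi\xi^t)$. This has matrix rank at most $2<2r$, so it is a multiple of $e$ only for $u=0$.

In $D_{16}$ we have $\dim Z_1(e)=8$. The algebra $A(e)$ has an orthogonal basis $e,f_1,\dots,f_7$ with $\{f_i,e,f_j\}=\delta_{ij}e$. The operators $\gamma_j=R(f_j)$ are anticommuting self-adjoint involutions, and $\langle\gamma_ju,v\rangle=2\langle f_j,\{v,u,e\}\rangle$. Thus $U$ is scalar exactly when $\gamma_jU\perp U$ for all $j$.

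By the classification of Clifford modules we may take $\gamma_j=\pm iL_j$, where the $L_j$ are the left multiplications by the imaginary unit octonions on $\R^8$. For real $x\neq0$ the vectors $L_jx$ span $x^\perp$. For $u=x+iy$, the equations $\langle\gamma_ju,u\rangle=0$ read $\langle L_jx,y\rangle=0$. They therefore say that $u$ is a complex multiple of a real vector. For such $u\ne0$ the $\gamma_ju$ span $u^\perp$. Hence the largest scalar subspaces are lines.
\end{proof}

\begin{prop}\label{levi}
Let $W\subseteq Z$ be a local complex submanifold of dimension $d$, and let $\rho$ be a smooth real function on $W$ with $\dd\rho\ne0$. If $\emptyset\neq\{\rho=0\}\subseteq S$ and $\{\rho>0\}\subseteq D$, then $d\le\kappa(D)$.
\end{prop}

\begin{proof}
Apply the Cayley transform that sends a point of $\{\rho=0\}$ to $0$. On $W$ we then have $H=\rho y$, with $y$ smooth and $A(e)$-valued. For $a\in\overline\Omega\setminus\{0\}$, the function $\langle H,a\rangle$ is plurisuperharmonic and is positive where $\rho>0$. By the Hopf lemma $\langle y(0),a\rangle>0$. Since $\Omega$ is self-dual, $y(0)\in\Omega$.

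At $0$ we have $\frac12\dd w=y(0)\,\partial\rho$. Hence $\dd w$ vanishes on the $(d-1)$-dimensional space $T=\ker\partial\rho$, and so $\dd u$ is injective on $T$. Taking the complex Hessian of $H=\rho y$ gives
\[
-\{\dd u(X),\dd u(X),e\}=\rho_{X\bar X}\,y(0),\qquad X\in T.
\]
With $\tilde g$ as in (J5), the space $\tilde g\,\dd u(T)$ is scalar of dimension $d-1$.
\end{proof}

\begin{lem}\label{point}
Let $V$ be an irreducible algebraic distinguished variety of dimension $d$. Then there are $W$ and $\rho$ as in Proposition \ref{levi}, with $\rho$ real-analytic and $\{\rho>0\}\subseteq V$.
\end{lem}

\begin{proof}
Let $X$ be the regular part of the Zariski closure of $V$. It is a connected unbounded complex manifold of dimension $d$. The set $V\cap X$ is a union of connected components of $D\cap X$. So it is a non-empty bounded open semialgebraic subset of $X$, and its frontier in $X$ lies in $S$. This frontier disconnects $X$, so it has real dimension $2d-1$. Near a generic point it is a real-analytic hypersurface with at least one side in $V$.
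\end{proof}

\begin{thm}\label{alg}
The largest dimension of an algebraic distinguished variety in $D$ is $\kappa(D)$. It is attained by the intersection of $D$ with a linear subspace.
\end{thm}

\begin{proof}
The bound follows from Proposition \ref{levi} and Lemma \ref{point}.

Let $U$ be scalar, and let $u\in U$ with $\{u,u,e\}=\frac\alpha2e$. By (J1), $\{u,e,u\}=\{e,u,e\}=0$. The Jordan triple identity gives
\[
0=\{e,u,\{u,e,u\}\}=2\{\{e,u,u\},e,u\}-\{u,\{u,e,e\},u\}=\tfrac\alpha2u-\tfrac12\{u,u,u\}.
\]
Therefore $z=te+u$ satisfies $\{z,z,z\}=(|t|^2+\alpha)z$. So every non-zero element of $L=\C e\oplus U$ is a multiple of a tripotent. Its rank equals $|z|^2/\|z\|^2$, which is continuous on the connected set $L\setminus\{0\}$. The rank is thus always $r$, and $L\cap\partial D\subseteq S$.
\end{proof}

\section{Rigidity in the matrix ball}

\begin{thm}\label{rigid}
Let $d\geq2$. Every irreducible algebraic distinguished variety of dimension $d$ in $I_{p,pd}$ is the image under an automorphism of the ball
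\[
\{(t_1I,\dots,t_dI): |t_1|^2+\dots+|t_d|^2<1\}.
\]
\end{thm}

\begin{proof}
We follow Segre's idea of attaching a second order differential system to a real-analytic hypersurface.

Take $W$ and $\rho$ from Lemma \ref{point}. Parametrize $W$ by $x\mapsto z(x)$ for $x$ near $0\in\C^d$, with $\rho(0)=0$. Put $P=(I,z)$ and $J=\operatorname{diag}(I_p,-I_{pd})$. The matrix $I-zz^*$ is divisible by $\rho$, and polarization gives
\begin{equation}\label{polar}
P(x)JP(y)^*=I-z(x)z(y)^*=\rho(x,\bar y)K(x,\bar y).
\end{equation}
By the Hopf lemma $K(0)>0$. For $X\in\ker\partial\rho(0)$ we have $\rho_{X\bar X}K=-(\partial_Xz)(\partial_Xz)^*$ at $0$. So the Levi form of $\rho$ is definite.

\smallskip
\noindent\textbf{Step 1.} \emph{The square matrix with block rows $P,\partial_1P,\dots,\partial_dP$ is invertible at $0$.}

Choose coordinates with $\rho_j(0)=0$ for $j<d$. Suppose that $v_0P+\sum v_j\partial_jP=0$ at $0$ for some row vectors $v_j$. Multiplying by $JP^*$ and using (\ref{polar}) gives $v_d=0$. Multiplying by $J(\partial_kP)^*$ for $k<d$ gives $\sum_{j<d}\rho_{j\bar k}v_j=0$. Hence $v_1=\dots=v_{d-1}=0$, and then $v_0=0$.

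Consequently there are holomorphic $p\times p$ matrices, symmetric in $i,j$, with
\begin{equation}\label{pde}
\partial_i\partial_jP=\sum_k\Gamma_{ij}^k\,\partial_kP+R_{ij}P .
\end{equation}

\noindent\textbf{Step 2.} \emph{We have $\Gamma^k_{ij}=\gamma_{ij}^kI+\alpha_i\delta_j^k+\alpha_j\delta_i^k$, with scalar $\gamma^k_{ij}$ and trace-free $\alpha_i$.}

Fix $x$. Let $\rho(x,\bar y)=0$, put $n=\partial_x\rho(x,\bar y)$, and let $v\in\C^d$ satisfy $n\cdot v=0$. Contract (\ref{pde}) with $v_iv_j$, multiply on the right by $JP(y)^*$, and cancel $K$. This gives
\[
\sum_kn_k\Gamma^k(v,v)=(\partial_v^2\rho)\,I .
\]
Since the Levi form is non-degenerate, $[n]$ fills an open subset of $\mathbb P^{d-1}$ as $y$ varies. Let $s_k(v)$ be a fixed matrix entry of the trace-free part of $\Gamma^k(v,v)$. Then $n\cdot s(v)$ vanishes on an open subset of the irreducible quadric $\{n\cdot v=0\}$, hence on all of it. So $s(v)$ is always parallel to $v$. Being quadratic, it is a linear form times $v$. This proves the claim.

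\smallskip
\noindent\textbf{Step 3.} \emph{The system is equivalent to a scalar one.}

Put $Q_j=\partial_jP-\alpha_jP$, $\alpha=\sum\alpha_i\,\dd x_i$ and $\gamma_j^k=\sum_i\gamma^k_{ij}\,\dd x_i$. For certain matrix-valued $1$-forms $\beta_j$,
\[
\dd P=\alpha P+\sum_k\dd x_k\,Q_k,\qquad \dd Q_j=\beta_jP+\alpha Q_j+\sum_k\gamma_j^kQ_k.
\]
The form $\Theta=\dd\alpha-\alpha\wedge\alpha$ is trace-free. Let $\beta_j^\circ$ be the trace-free part of $\beta_j$. By Step 1 we may compare the coefficients of $P$ in $\dd^2P=0$ and of $Q_k$ in $\dd^2Q_j=0$. Their trace-free parts give
\[
\Theta=\sum_k\dd x_k\wedge\beta_k^\circ,\qquad \delta_j^k\,\Theta=\beta_j^\circ\wedge\dd x_k .
\]
Summing the second equation over $j=k$ and using the first gives $(d+1)\Theta=0$. Hence $\beta_j^\circ\wedge\dd x_k=0$ for all $k$, and $\beta_j^\circ=0$ because $d\geq2$.

Since $\Theta=0$, there is an invertible holomorphic $G$ with $\dd G=\alpha G$. Let $Y$ be the invertible matrix with block rows $G^{-1}P,G^{-1}Q_1,\dots,G^{-1}Q_d$. It satisfies $\dd Y=(\omega\otimes I)Y$, where $\omega$ is a $(d+1)\times(d+1)$ matrix of scalar forms. So $\omega$ is integrable and $Y=(\Psi\otimes I)C$, with $\dd\Psi=\omega\Psi$ and $C$ constant. If $s$ is the first row of $\Psi$, then
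\[
P=G\,(s\otimes I)\,C .
\]
The rows of $\Psi$ are $s,\partial_1s,\dots,\partial_ds$. Thus $[s]$ is a local biholomorphism into $\mathbb P^d$.

\smallskip
\noindent\textbf{Step 4.} \emph{Conclusion.}

For a Hermitian $p\times p$ matrix $a$, consider the Hermitian form
\[
h_a(s)=\operatorname{tr}\big(a\,(s\otimes I)CJC^*(s\otimes I)^*\big)
\]
on $\C^{d+1}$. By (\ref{polar}), every $h_a$ vanishes on the image of $\{\rho=0\}$, and $h=h_I$ is a defining function of that hypersurface. Its Levi form is non-degenerate. So $h$ is non-degenerate, and hence irreducible as a polynomial in $(s,\bar s)$. Each $h_a$ is therefore a multiple of $h$, which means that $CJC^*=h\otimes K_0$.

Evaluating where $\rho>0$ shows that $K_0>0$. Thus $h$ has signature $(1,d)$. After changing bases in $\C^{d+1}$ and $\C^p$ we have $CJC^*=J$. Now $C^{-1}$ acts on the row spaces of the matrices $(I,z)$ as an automorphism of $I_{p,pd}$. It carries an open piece of the variety into the stated ball. Both sets are irreducible of dimension $d$, so they coincide.
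\end{proof}

\section{An upper bound without boundary regularity}

\begin{lem}\label{rank}
If $e\in S$ and $a\in D$, then $e-a\notin\Sigma$.
\end{lem}

\begin{proof}
For $t>0$ the operator $B(e,(1-t)e)$ acts as $t^j$ on $Z_j(e)$. Suppose $e-a\in\Sigma$. Apply this operator, divide by $t^2$ and let $t\to\infty$. We get $e-P_2(e)a\in\Sigma$. But $\|P_2(e)a\|<1$, so this element is invertible in $Z_2(e)$, contrary to (J4).
\end{proof}

Let $c$ be a tripotent of rank $r-1$. Write $z=z_2+z_1+z_0$ for the corresponding decomposition, and let $\B$ be the unit ball of $Z_0(c)\cong\C^{b+1}$. For $u\in Z_1(c)$ the operator $B(u,-c)$ is unipotent. So by (J4),
\begin{equation}\label{schur}
B(u,-c)x=x+R(x)u+Q(u)Q(c)x\in\Sigma,\qquad x\in Z_2(c).
\end{equation}
For $|\lambda|>\|z\|$ define
\[
\pi_{c,\lambda}(z)=z_0-Q(u)Q(c)x\in Z_0(c),\qquad\text{where } x=z_2-\lambda c,\quad u=R(x)^{-1}z_1 .
\]
The inverse exists by (J1). This is a rational holomorphic function of $(z,\lambda)$, and (\ref{schur}) says that
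\begin{equation}\label{inc}
z-\lambda c-\pi_{c,\lambda}(z)\in\Sigma .
\end{equation}
For $III_2$ it is $z_{22}+z_{12}^2/(\lambda-z_{11})$, which descends to one of the usual linear fractional functions on the tetrablock.

Put $\pi_c=\pi_{c,1}$. Then $\pi_c(0)=0$ and $\pi_c'(0)=P_0(c)$. By (\ref{inc}), (J2) and Lemma \ref{rank}, $|\pi_c|$ never equals $1$ on $D$. Hence $\pi_c(D)\subseteq\B$.

\begin{prop}\label{proper}
An irreducible distinguished variety $V\subseteq D$ has dimension at most $b+1$. If equality holds, then $\pi_c:V\to\B$ is proper for every tripotent $c$ of rank $r-1$.
\end{prop}

\begin{proof}
Consider the analytic set
\[
\mathcal I=\{(z,\lambda,w)\in V\times\D\times\B: z-\lambda c-w\in\Sigma\}.
\]
Here $\lambda c+w\in D$. By Lemma \ref{rank}, $z$ cannot approach $S$ while $(\lambda,w)$ stays in a compact set. So the projection $\mathcal I\to\D\times\B$ is proper, its fibres are finite, and $\dim\mathcal I\le b+2$.

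For $z\in V$ and $\lambda\in\D$ close enough to $1$, the point $(z,\lambda,\pi_{c,\lambda}(z))$ lies in $\mathcal I$ by (\ref{inc}). So do the nearby points of the same form. Thus $\mathcal I$ has dimension at least $\dim V+1$ there, and $\dim V\le b+1$.

Suppose that equality holds. The points just described then lie in the union $\mathcal I'$ of the $(b+2)$-dimensional components of $\mathcal I$. This is a branched covering of $\D\times\B$ of some finite degree $k$. Let $z^1(\lambda,w),\dots,z^k(\lambda,w)\in V$ be its fibre, counted with multiplicity. The expression
\[
\prod_{j=1}^k\ell\big(z-z^j(\lambda,w)\big),\qquad \ell\in Z^*,
\]
is a polynomial in $(\ell,z)$ whose coefficients are bounded holomorphic functions of $(\lambda,w)$. By Montel's theorem, along some sequence $\lambda_n\uparrow1$ it converges, locally uniformly in $w$, to a function $f(\ell,z,w)$. For each fixed $w$, a further subsequence shows that $f(\ell,z,w)=\prod\ell(z-\zeta^j)$ with all $\zeta^j\in\overline D$.

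Hence the analytic subset
\[
X=\{(z,w)\in Z\times\B: f(\ell,z,w)=0\text{ for all }\ell\}
\]
of $Z\times\B$ lies in $\overline D\times\B$. It contains the graph of $\pi_c|_V$, because $\pi_{c,\lambda_n}(z)\to\pi_c(z)$. As $V$ is irreducible, this graph lies in one irreducible component $X_0$ of $X$.

If $\pi_c|_V$ were not proper, then $X_0$ would contain a point $(\zeta,w)$ with $\zeta\in S$. The plurisubharmonic function $|z|^2\le r$ would attain its maximum there, and so would equal $r$ on all of $X_0$. This is impossible, since $|z|^2<r$ on $V$.
\end{proof}

The next lemma adapts the method of \cite{bell,bb}.

\begin{lem}\label{bergman}
Let $V$ be an irreducible analytic set of dimension $d$ in a domain of $\C^n$. Let $f,g$ be proper holomorphic maps from $V$ to the unit ball $\B$ of $\C^d$. Then the components of $g$ are algebraic over $\C(f_1,\dots,f_d)$.
\end{lem}

\begin{proof}
Both maps are finite branched coverings. Off a nowhere dense analytic subset of $\B$, let $h_i$ be the local branches of $g\circ f^{-1}$, one for each sheet of $f$. Define the branches $\tau_i$ of $f\circ g^{-1}$ in the same way. For $\phi,\psi$ in the Bergman space $A^2(\B)$ put
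\[
T\phi=\sum_i(\phi\circ h_i)\det h_i',\qquad T'\psi=\sum_i(\psi\circ\tau_i)\det\tau_i'.
\]
These functions are square integrable, by the Cauchy--Schwarz inequality and a change of variables. So they extend to elements of $A^2(\B)$. Moreover $\langle T\phi,\psi\rangle=\langle\phi,T'\psi\rangle$. Indeed, with $\dd w=\dd w_1\wedge\dots\wedge\dd w_d$, both sides are the same constant times $\int_Vg^*(\phi\,\dd w)\wedge\overline{f^*(\psi\,\dd w)}$.

After composing $g$ with an automorphism of $\B$, we may assume that the $\tau_i$ are defined near $0$. If $\phi$ is a monomial, then $\langle T'\psi,\phi\rangle$ is a multiple of a derivative of $T'\psi$ at $0$. It is thus a finite linear combination of derivatives of $\psi$ at the points $\tau_i(0)$. So $T\phi$ is a finite linear combination of derivatives of the Bergman kernel. Hence $T$ maps polynomials to rational functions.

On a small ball, let $h_1,\dots,h_k$ be the distinct branches, with multiplicities $m_i$. For a generic linear form $\ell$ the functions $x_i=\ell\circ h_i$ are distinct. All the functions
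\[
\mu_j=T(\ell^j)=\sum_{i=1}^k m_i(\det h_i')\,x_i^j
\]
are rational, and
\[
\det(\mu_{i+j})_{i,j=0}^{k-1}=\prod_im_i\det h_i'\cdot\prod_{i<j}(x_i-x_j)^2\not\equiv0 .
\]
Write $\prod(X-x_i)=\sum a_jX^j$. Then $a_k=1$ and $\sum_ja_j\mu_{i+j}=0$ for all $i\ge0$, so the $a_j$ are rational by Cramer's rule. Thus $\ell\circ g$ satisfies an algebraic equation over $\C(f_1,\dots,f_d)$ on an open subset of $V$, and hence on $V$. Generic linear forms span the dual space, so the lemma follows.
\end{proof}

\begin{thm}\label{auto}
Every irreducible distinguished variety of dimension $b+1$ in $D$ is algebraic. Such a variety exists only if $r=1$ or $b=0$.
\end{thm}

\begin{proof}
By (J3) we may assume that $0\in V$. The spaces $Z_0(c)$, for $c$ of rank $r-1$, span $Z$ by (J2). So there are $c_1,\dots,c_m$ for which the rational map $\Pi=(\pi_{c_1},\dots,\pi_{c_m})$ is an immersion at $0$.

By Proposition \ref{proper} and Lemma \ref{bergman}, the components of $\Pi|_V$ generate a field of transcendence degree $b+1$. So the Zariski closure $X$ of $\Pi(V)$ has dimension $b+1$. The quasi-affine set $\Pi^{-1}(X)$ contains $V$ and has dimension at most $b+1$ at $0$. An irreducible component of it that contains $V$ therefore has dimension $b+1$. Thus $V$ is algebraic.

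Theorem \ref{alg} now gives $b+1\le\kappa(D)$. By Lemma \ref{kappa} this fails for $D_{16}$ and for $II_{2r+1}$ with $r\ge2$. For $I_{p,q}$ it gives $q-p+1\le q/p$, that is, $(p-1)(q-p)\le0$.
\end{proof}

\section{Construction of a distinguished variety of dimension $b$}

\noindent Assume that $b\geq2$ and put $n=b-1$.

\subsection{Oscillating functions}
The lattice $\Lambda=(\mathbb Z+i\mathbb Z)^n$ acts on $\C^n\times\C$ by
\[
\lambda\cdot(u,t)=\big(u+\lambda,\ t\,e^{-2\pi\langle u,\lambda\rangle-\pi|\lambda|^2}\big).
\]
This action preserves $|t|e^{\pi|u|^2}$. The quotient $Y=\{|t|e^{\pi|u|^2}\le1\}/\Lambda$ is a closed disc bundle of complex dimension $b$ over $\C^n/\Lambda$. Let $M$ be its boundary. Let $\mathcal H_k$ be the space of $\Lambda$-invariant functions $\theta(u)t^k$ with $\theta$ entire.

The space $\mathcal H_1$ consists of the sections of the square of a principal polarization. By Lefschetz's theorem these have no common zero \cite[Chapter 4]{bl}. So $n+1=b$ generic sections have none either. This gives $\xi_1\in(\mathcal H_1)^b$ and $c_0>0$ with $c_0\le|\xi_1|\le1$ on $M$. Then $\xi_m(u,t)=\xi_1(mu,t^{m^2})$ satisfies
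\begin{equation}\label{osc}
\xi_m\in(\mathcal H_{m^2})^b,\qquad c_0\le|\xi_m|\le1\ \text{ on }M,\qquad m=1,2,\dots
\end{equation}

\begin{lem}\label{approx}
Let $a\in C(M)$ and $\varepsilon>0$. If $k$ is large enough, then for every $s\in\mathcal H_k$ with $|s|\le1$ on $M$ there is $h\in\sum_{j\geq1}\mathcal H_j$ with $|h-as|<\varepsilon$ on $M$.
\end{lem}

\begin{proof}
By Fej\'er's theorem we may assume that $a(u,\zeta t)=\zeta^la(u,t)$ for all $\zeta\in\T$ and some $l\in\mathbb Z$. For $x=(u,t)$ and $y=(v,t')$ put $\chi(x,y)=t\,\overline{t'}e^{2\pi\langle u,v\rangle}$. This is invariant under the diagonal action of $\Lambda$. For $x,y$ over $M$ we have $|\chi(x,y)|=e^{-\pi|u-v|^2}$ and $\chi(x,x)=1$.

In the integrals below, $y=(v,t')$ lies over $M$, and the integrands do not depend on $\arg t'$. The reproducing formula of the Fock space reads
\[
s(x)=(2k)^n\int_{\C^n}\chi(x,y)^ks(y)\,\dd v .
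\]
For $k>|l|$ define
\[
h(x)=(2k)^n\int_{\C^n}\chi(x,y)^{k+l}a(y)s(y)\,\dd v .
\]
Then $h\in\mathcal H_{k+l}$, and on $M$
\[
|h(x)-a(x)s(x)|\le(2k)^n\int_{\C^n}e^{-\pi k|u-v|^2}\,\big|\chi(x,y)^la(y)-a(x)\big|\,\dd v .
\]
The last factor is continuous and $\Lambda$-invariant. It vanishes when $v=u$, and it is $O(e^{\pi|l||u-v|^2})$. The Gaussian in front of it has total mass $2^n$ and concentrates at $u$. So the right side tends to $0$ uniformly as $k\to\infty$.
\end{proof}

\subsection{Moving towards the Shilov boundary}
For $z=\sum\lambda_je_j\in\overline D$ put
\[
\delta(z)=r-|z|^2=\sum(1-\lambda_j^2).
\]
This vanishes exactly on $S$. If $e=\sum e_j$, then $z-e\in A(e)$ is normal to $S$ and $|z-e|\le\delta(z)$. Fix $\delta_0\in(0,1)$ so small that the closure of
\[
D_*=\{z\in D:\delta(z)<\delta_0\}
\]
lies in a tubular neighbourhood of $S$. On $D_*$, the point $e=e(z)$ is then the smooth nearest point projection onto $S$.

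The operator $E(z)=B(z,z)P_1(e(z))$ is smooth in the tubular neighbourhood and vanishes on $S$. For $z\in D_*$ put $G(z)=E(z)/\delta(z)$. By (J2), $0\le G(z)\le I$, and $G(z)\geq1/r$ on some subspace of dimension $b$.

Let $A_1,\dots,A_\nu$ be a $\frac1{4r}$-net in the set of linear isometries $\C^b\to Z$. Let $s_i(z)\in[0,1]$ be the least eigenvalue of $A_i^*G(z)A_i$. Then
\begin{equation}\label{net}
\max_is_i(z)\geq\frac1{2r},\qquad z\in D_* .
\end{equation}
Define the continuous maps $N_i(z)=\frac12s_i(z)E(z)^{1/2}A_i$.

\begin{lem}\label{round}
There is $\gamma\in(0,1)$ with the following property. Let $z^0\in D_*$, and let $v_1,\dots,v_\nu\in\C^b$ satisfy $c_0\le|v_i|\le1$. Define $z^i=z^{i-1}+N_i(z^{i-1})v_i$. Then all $z^i$ lie in $D_*$, and
\[
\delta(z^\nu)\le(1-\gamma)\,\delta(z^0),\qquad|z^\nu-z^0|\le\tfrac\nu2\,\delta(z^0)^{1/2}.
\]
\end{lem}

\begin{proof}
Consider one step $z\mapsto z+\zeta$, with $\zeta=N_i(z)v_i$. Write $e,\delta,s$ for $e(z),\delta(z),s_i(z)$. We have $\zeta=B(z,z)^{1/2}x$, where $x=\frac12sP_1(e)A_iv_i\in Z_1(e)\cap D$. Since $z\in Z_2(e)$, we get $\{x,z,x\}\in Z_0(e)=0$. So $z+\zeta=g_z(x)\in D$ by (J3). Also $\zeta\in Z_1(e)$ is orthogonal to $z$. Hence
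\begin{equation}\label{gain}
\delta(z+\zeta)=\delta-|\zeta|^2,\qquad\tfrac14c_0^2s^3\delta\le|\zeta|^2\le\tfrac14s^2\delta .
\end{equation}
This shows that the $z^i$ lie in $D_*$, and it gives the bound on $|z^\nu-z^0|$.

The vector $\zeta$ is tangent to $S$ at $e$, and $E$ vanishes on $S$. So the derivative of $E$ at $e$ annihilates $\zeta$. As $|z-e|\le\delta$, Taylor's formula gives
\[
\|E(z+\zeta)-E(z)\|\le C(\delta|\zeta|+|\zeta|^2).
\]
Together with (\ref{gain}), this yields $\|G(z+\zeta)-G(z)\|\le C's$, where $C'$ does not depend on $z$.

Choose $\eta>0$ with $\eta(1+\nu C')<1/(2r)$. Suppose that $s_i(z^{i-1})\le\eta$ for all $i$. Then $\|G(z^{i-1})-G(z^0)\|\le\nu C'\eta$, so $s_i(z^0)<1/(2r)$ for all $i$. This contradicts (\ref{net}). Thus some step has $s>\eta$, and (\ref{gain}) proves the lemma with $\gamma=c_0^2\eta^3/4$.
\end{proof}

\begin{thm}\label{exist}
There is a continuous map $F:Y\to\overline D$ that sends $M$ into $S$ and sends the interior of $Y$ holomorphically into $D$. The image of the interior is a distinguished variety of dimension $b$.
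\end{thm}

\begin{proof}
Fix $a\in D_*$. Let $\mathcal F$ be the set of maps $F:Y\to Z$ that have components in $\sum_{k\ge0}\mathcal H_k$, equal $a$ on the zero section $\{t=0\}$, and satisfy $F(M)\subseteq D_*$. It contains the constant map $a$. Put $\Delta(F)=\max_M\delta\circ F>0$.

\smallskip
\noindent\textit{Claim.} For each $F\in\mathcal F$ there is $F'\in\mathcal F$ with
\[
\Delta(F')\le(1-\gamma/2)\Delta(F),\qquad\max_M|F'-F|\le\nu\,\Delta(F)^{1/2}.
\]
\textit{Proof of Claim.} Put $F^0=F$. Given $F^{i-1}\in\mathcal F$, apply Lemma \ref{approx} to the entries of $N_i\circ F^{i-1}$ and the components of $\xi_{m_i}$, with $m_i$ large. We obtain $F^i$, with components in $\sum\mathcal H_k$ and equal to $a$ on the zero section, such that
\[
\big|F^i-F^{i-1}-N_i(F^{i-1})\,\xi_{m_i}\big|<\varepsilon\quad\text{on }M .
\]
The sequences of Lemma \ref{round} that start in $F(M)$ fill a compact subset of $D_*$. Near this set the maps $z\mapsto z+N_i(z)v$ are uniformly continuous, uniformly for $|v|\le1$.

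So if $\varepsilon$ is small, each $F^i$ lies in $\mathcal F$. Moreover, for $x\in M$, the point $F^i(x)$ is uniformly as close as we please to the point $z^i$ obtained from $z^0=F(x)$ and $v_j=\xi_{m_j}(x)$. By (\ref{osc}), Lemma \ref{round} applies to these vectors. The claim follows with $F'=F^\nu$.

\smallskip
Iterating the claim gives a sequence that converges uniformly on $M$. By the maximum principle it converges uniformly on $Y$. Its limit $F$ maps $M$ into $S$. On each disc $u=\text{const}$, the subharmonic function $\|F\|$ is at most $1$ and is less than $1$ at the centre. So $F$ maps the interior of $Y$ into $D$, and it does so properly. The image is therefore an irreducible analytic set, and it is distinguished.

The function $|t|^2e^{2\pi|u|^2}$ is strictly plurisubharmonic off the zero section. The fibres of $F$ over points of $D\setminus\{a\}$ are compact and miss the zero section, so they are finite. Hence the image has dimension $b$.
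\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let $D$ be an irreducible bounded symmetric domain of rank $r$.
\begin{enumerate}
\item The largest dimension of a distinguished variety in $D$ is $b+1=\dim D$ if $r=1$, and is $\max(1,b)$ if $r\geq2$.
\item The largest dimension of an algebraic distinguished variety is $\lfloor q/p\rfloor$ if $D\cong I_{p,q}$, is $2$ if $D=D_{16}$, and is $1$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
Part (2) is Theorem \ref{alg} with Lemma \ref{kappa}. The upper bounds in part (1) are Proposition \ref{proper} and Theorem \ref{auto}. They are attained by $D$ itself if $r=1$, by the disc $\D e$ with $e\in S$ if $r\ge2$ and $b\le1$, and by Theorem \ref{exist} in the remaining cases.
\end{proof}

By Proposition \ref{levi}, when $b>\kappa(D)$ the variety of Theorem \ref{exist} has no boundary point near which it is a smoothly bounded domain in a complex submanifold.

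\section{A connection with the tetrablock and the polydisc}

\noindent Call a bounded domain $G\subseteq\C^n$ \emph{reflective} if there are polynomials $N,p_1,\dots,p_n$, with $N$ non-constant, such that
\[
|N|=1\quad\text{and}\quad\bar x_jN=p_j\quad\text{on }bG .
\]
The tetrablock is reflective, with $N=x_3$ and $(p_1,p_2,p_3)=(x_2,x_1,1)$. So are the polydisc and the symmetrized polydisc. So is every tube domain, with $N$ the Jordan determinant, because $\bar z=z^{-1}$ on $S$ and $N(z)z^{-1}$ is a polynomial map.

For algebraic varieties in the particular domains just named, representations of the following kind appear in \cite{ps,pal,bks,pal2,pal3}. The reason why the pencils are linear is the same as in those papers.

\begin{thm}\label{pencil}
Let $V$ be a distinguished variety in a reflective domain $G$. Then $V$ is an algebraic curve, and $N:V\to\D$ is a branched covering of some finite degree $m$. There are commuting $m\times m$ pencils $\Phi_j(\lambda)=A_j+\lambda B_j$, $1\le j\le n$, such that $N(\Phi(\lambda))=\lambda I$ and
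\[
V=\bigcup_{|\lambda|<1}\sigma_T\big(\Phi_1(\lambda),\dots,\Phi_n(\lambda)\big),
\]
where $\sigma_T$ denotes the joint spectrum. For $|\lambda|=1$ the matrices $\Phi_j(\lambda)$ are normal, with joint spectrum in $bG$.
\end{thm}

\begin{proof}
We have $|N|<1$ on $G$, and $N:V\to\D$ is proper. Its fibres $V_\lambda$ are finite. So $V$ is a curve and $N$ is a branched covering.

Let $f$ be a polynomial. There are an integer $k$ and a polynomial $\tilde f$ with $\bar fN^k=\tilde f$ on $bG$. The trace $\tau_f(\lambda)=\sum_{x\in V_\lambda}f(x)$, counted with multiplicity, is bounded and holomorphic on $\D$. It satisfies $\overline{\tau_f}\,\lambda^k=\tau_{\tilde f}$ almost everywhere on $\T$. Hence $\tau_f$ is a polynomial.

By Newton's identities, $\chi_f(\lambda,X)=\prod_{x\in V_\lambda}(X-f(x))$ is a polynomial in $(\lambda,X)$. The equations $\chi_f(N(x),f(x))=0$, for all $f$, cut out exactly $V$ in $\{|N|<1\}$. So $V$ is the part over $\D$ of its Zariski closure $\widehat V$, which is a curve. The coordinate ring of $\widehat V$ is finite and torsion-free over $\C[N]$. It is therefore free, with a basis $f_1,\dots,f_m$.

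In this basis, multiplication by $x_j$ is a polynomial matrix $X_j(\lambda)$. These matrices commute, and their joint spectrum is the fibre $\widehat V_\lambda$. For $|\lambda|=1$ this fibre is a limit of fibres of $V$, so it lies in $bG$. For all but finitely many $\lambda$, the matrix $E(\lambda)=(f_l(x))_{x\in\widehat V_\lambda,\,l}$ is invertible and $EX_jE^{-1}=\operatorname{diag}(x_j)$.

On $\T$, each entry of $E^*E$ is a trace $\tau_f$ times a power of $\bar\lambda$. So $E^*E$ is a non-negative matrix trigonometric polynomial whose determinant is not identically zero. By the matrix Fej\'er--Riesz theorem \cite{rr}, $E^*E=Q^*Q$ on $\T$ for a matrix polynomial $Q$ that is invertible in $\D$.

Put $\Phi_j=QX_jQ^{-1}$. At all but finitely many points of $\T$ the matrix $EQ^{-1}$ is unitary. There $\Phi(\lambda)$ is unitarily equivalent to a diagonal tuple with entries in $bG$. So the rational functions $\Phi_j$ have no poles on $\overline\D$, and $\lambda\Phi_j^*=p_j(\Phi)$ on $\T$. Comparing Fourier coefficients shows that $\Phi_j$ has degree at most one. The remaining assertions follow by continuity.
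\end{proof}

For the tetrablock, the relations $\Phi_3=\lambda I$ and $\lambda\Phi_1^*=\Phi_2$ give $\Phi_1=C_1^*+\lambda C_2$ and $\Phi_2=C_2^*+\lambda C_1$. This is the representation of \cite{pal}, now valid for every analytic distinguished variety, with matrices whose order is the degree of $x_3$.

\end{document}
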